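\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title{Majorization Inequalities from Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McSwiggen and Sahi extended the inequalities of Muirhead and Newton by showing that a normalized Macdonald polynomial, evaluated on the dominant $q$-lattice, is a log-convex and Schur-convex function of its partition. Their first proof rests on the Okounkov--Olshanski interlacing formula and Okounkov's binomial formula. Their second rests on evaluation duality and a combinatorial formula for the monomial coefficients.

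We give a short proof directly from the definition of Macdonald polynomials as orthogonal polynomials. Every lattice point is reached from the principal specialization by rotating and sorting coordinates. On leading coefficients, a rotation acts as multiplication by an exponential and a sorting step acts as a weighted average. Log-convexity follows at once, and Schur-convexity reduces to a $2\times 2$ computation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For real numbers $x,y\ge 0$ and integers $k>l\ge 0$,
\begin{equation}\label{eqn:transfer}
x^ky^l+x^ly^k\ \ge\ x^{k-1}y^{l+1}+x^{l+1}y^{k-1},
\end{equation}
because the two sides differ by $(xy)^l(x-y)(x^{k-l-1}-y^{k-l-1})$. The case $k=2$, $l=0$ compares the arithmetic and geometric means of $x^2$ and $y^2$. Muirhead \cite{Muirhead} proved his inequality for symmetric means in any number of variables by applying (\ref{eqn:transfer}) repeatedly, to two exponents at a time.

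McSwiggen and Sahi \cite[Theorem 2.1]{MS1} recently extended Muirhead's inequality to Macdonald polynomials, using some of the main structural theorems about these polynomials. This paper proves their theorem by an argument that again works with two indices at a time. The only property of Macdonald polynomials that it uses is the one that defines them: they are triangular and orthogonal.

\subsection{Background}

Let $\Y_n$ be the set of partitions $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)\in\Z^n$, and write $|\alpha|=\alpha_1+\dots+\alpha_n$. A vector $\alpha\in\R^n$ \emph{majorizes} $\beta\in\R^n$, written $\beta\preceq\alpha$, if $|\alpha|=|\beta|$ and, for each $r$, the $r$ largest entries of $\alpha$ have at least as large a sum as those of $\beta$. We write $\beta\prec\alpha$ if in addition $\beta$ is not a rearrangement of $\alpha$. Let $m_\lambda$ be the sum of the monomials $x^\alpha$ over the distinct rearrangements $\alpha$ of $\lambda$. Muirhead's inequality says that for $x\in[0,\infty)^n$, the mean $m_\lambda(x)/m_\lambda(1,\dots,1)$ increases with $\lambda$ in this order.

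The analogue for Schur polynomials was conjectured by Cuttler, Greene and Skandera \cite{CGS} and proved by Sra \cite{Sra}. The analogue for Jack polynomials was conjectured by McSwiggen and Novak \cite{MN} and by Chen and Sahi \cite{CS}, and Chen, Khare and Sahi \cite{CKS} studied the Macdonald case. McSwiggen and Sahi settled the Jack conjecture as a limit of their theorem on Macdonald polynomials, of which they have given two proofs.

The first proof \cite{MS1} obtains log-convexity from the interlacing formula of Okounkov and Olshanski \cite{Ok98,Ol}, and obtains a shifted symmetry in the partition from Okounkov's binomial formula \cite{Ok97}. The second \cite[Proposition 4.3]{MS2} is the closest to the present work, and it also covers other root systems. It exchanges the partition with the lattice point by evaluation duality, and then uses the nonnegativity of the monomial coefficients. This deduction takes only a few lines, because the two quoted theorems carry the whole difficulty. In \cite[Chapter VI]{Mac95} they are reached through the commuting family of difference operators, the involution exchanging $q$ and $t$, the Pieri rules and the tableau formula. The route cited in \cite{MS2} goes through double affine Hecke algebras, nonsymmetric Macdonald polynomials and the Ram--Yip formula \cite{Mac03,RY}.

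The proof below uses none of these results and does not reprove them. In particular, it never computes a non-leading coefficient of a Macdonald polynomial. Its tools are nevertheless borrowed from that theory. The operators $1+U_i$ below are Demazure--Lusztig operators, and $S$ is the Hall--Littlewood symmetrizer. The rotation $\omega$, the weight $C\Delta$ and their adjointness properties come from work of Cherednik and Macdonald \cite{Ch95,Mac03}. The sorting steps correspond under duality to the intertwiners of Knop, Sahi and Cherednik \cite{Knop,Sahi,Ch97}, whose products also underlie the Ram--Yip formula and the quantum Knizhnik--Zamolodchikov equations \cite{vMS}. Their action on leading coefficients is a multispecies exclusion process, as in \cite{CdGW,Buf}; Markov chains on reflection groups play a similar role for the Dunkl kernel in \cite{JJLW}. The strategy of combining log-convexity with shifted symmetry is that of \cite{MS1}. What is added here is the observation that these operators can be applied directly to the symmetric polynomial, and that only its leading coefficients then need to be followed.

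\subsection{An example}

As in \cite{MS1}, we call $f:\Y_n\to[0,\infty)$ \emph{log-convex} if it has an extension to a convex set containing $\Y_n$ that satisfies
\[
f\big(\tau s+(1-\tau)s'\big)\le f(s)^\tau f(s')^{1-\tau},\qquad 0<\tau<1.
\]
A function on $\Y_n$ or $\R^n$ is \emph{Schur-convex} if $\beta\preceq\alpha$ implies $f(\beta)\le f(\alpha)$. A positive combination of exponentials is log-convex by H\"older's inequality, and a convex symmetric function on $\R^n$ is Schur-convex \cite[Chapter 3, Proposition C.2]{MO}.

The method is visible in a well-known special case, which is not needed later. The Macdonald polynomial $P_\lambda$ is an eigenfunction of the operator
\[
Df(x)=\sum_{i=1}^n\ \prod_{j\ne i}\frac{x_i-tx_j}{x_i-x_j}\ f(x_1,\dots,x_i/q,\dots,x_n),
\]
and the eigenvalue can be computed in two ways. At the point $(1,t,\dots,t^{n-1})$ only the term $i=1$ survives. In the regime $x_1\gg\dots\gg x_n$ only the leading monomial $x^\lambda$ matters. Comparing the two answers gives
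\[
\frac{P_\lambda(q^{-1},t,\dots,t^{n-1})}{P_\lambda(1,t,\dots,t^{n-1})}
=\frac{q^{-\lambda_1}+tq^{-\lambda_2}+\dots+t^{n-1}q^{-\lambda_n}}{1+t+\dots+t^{n-1}}.
\]
The right-hand side is a positive combination of exponentials in $\lambda$, and it is symmetric in the quantities $t^{j-1}q^{-\lambda_j}$. Sorting will supply an operator that does the work of $D$ for any other lattice point.

\subsection{Overview}

Theorem \ref{thm:mac} is the theorem of McSwiggen and Sahi, with the same hypotheses and conclusion. Its proof has four steps. Step 1 builds an operator by sorting, and Step 2 shows that the value we want is an eigenvalue of its symmetrization. Step 3 reads off this eigenvalue from leading coefficients, which gives log-convexity. Step 4 checks its symmetry, which gives Schur-convexity. Corollary \ref{cor:jack} records the consequence for Jack polynomials.

\section{Main results}

\subsection{Macdonald polynomials}

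Fix $q,t\in(0,1)$ and put
\[
\phi(u)=\prod_{k\ge0}\frac{1-q^ku}{1-tq^ku},\qquad \Delta(x)=\prod_{i\ne j}\phi(x_i/x_j).
\]
The function $\phi$ is holomorphic for $|u|<1/t$. All integrals are with respect to Haar measure on the torus $|x_1|=\dots=|x_n|=1$, where $\Delta>0$ almost everywhere. The \emph{Macdonald polynomial} $P_\lambda=P_\lambda(x;q,t)$ is determined by the conditions
\begin{equation}\label{eqn:def}
P_\lambda\in m_\lambda+\operatorname{span}\{m_\nu:\nu\prec\lambda\},\qquad
\int P_\lambda(x)\,m_\nu(x^{-1})\,\Delta(x)=0\quad\text{for all partitions }\nu\prec\lambda;
\end{equation}
see \cite[Chapter VI, (4.7) and \S9]{Mac95} or \cite[(5.3.1)]{Mac03}. For $\mu\in\Z^n$ let
\[
\xi(\mu)=(q^{-\mu_1},\,q^{-\mu_2}t,\,\dots,\,q^{-\mu_n}t^{n-1}).
\]
The normalized polynomial and the lattice of \cite{MS1} are
\[
\Omega_\lambda(x;q,t)=\frac{P_\lambda(x)}{P_\lambda(\xi(0))},\qquad
\mathcal L_n^{q,t,a}=\big\{a\,\xi(\mu)\ :\ \mu\in\Z^n,\ \mu_1\ge\dots\ge\mu_n\big\}.
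\]

\begin{thm}[McSwiggen--Sahi]\label{thm:mac}
Let $q,t\in(0,1)$, let $a>0$, and let $x\in\mathcal L_n^{q,t,a}$. Then $\Omega_\lambda(x;q,t)$ is both log-convex and Schur-convex as a function of $\lambda\in\Y_n$.
\end{thm}

The proof uses three kinds of operators on Laurent polynomials. Write permutations as words $w=w_1\cdots w_n$, and let $s_i$ exchange positions $i$ and $i+1$ of a vector or a word. Define
\begin{gather*}
\omega f(x)=f(x_2,\dots,x_n,x_1/q),\qquad
U_if(x)=\frac{x_{i+1}-tx_i}{x_{i+1}-x_i}\big(f(s_ix)-f(x)\big),\\
Sf(x)=\sum_{w\in S_n}(Cf)(x_{w_1},\dots,x_{w_n}),\qquad\text{where}\quad C(x)=\prod_{i<j}\frac{x_i-tx_j}{x_i-x_j}.
\end{gather*}
The denominators cancel in $U_if$ and $Sf$ by antisymmetry of the numerators. These operators are triangular:
\begin{equation}\label{eqn:tri}
\omega^{\pm1}x^\alpha,\ \ U_ix^\alpha,\ \ Sx^\alpha\ \in\ \operatorname{span}\{x^\beta:\beta\preceq\alpha\},\qquad\alpha\in\Z^n.
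\end{equation}
Indeed, they preserve total degree. If any $r$ of the variables are multiplied by a common factor tending to infinity, the rational coefficients stay bounded, so the degree in those variables is at most the sum of the $r$ largest entries of $\alpha$.

\begin{proof}[Proof of Theorem \ref{thm:mac}]
Scaling $x$ by $a$ multiplies $\Omega_\lambda$ by $a^{|\lambda|}$, which affects neither property. We may therefore take the point to be $\xi(\mu)$ with $\mu\in\Y_n$.

\smallskip
\noindent\emph{Step 1: Sorting.}
Consider two moves on points $x\in(0,\infty)^n$. A \emph{rotation} replaces $x$ by $(x_2,\dots,x_n,x_1/q)$. A \emph{swap}, allowed when $x_i<x_{i+1}$, replaces $x$ by $s_ix$. The value of $f$ at the new point is $\omega f(x)$ in the first case, and in the second it is
\[
f(s_ix)=(1+pU_i)f(x),\qquad\text{where $p$ is the number}\quad \frac{x_{i+1}-x_i}{x_{i+1}-tx_i}\in(0,1).
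\]
For $\nu\in\Y_n$, rotating $\xi(\nu)$ a total of $r\le n$ times and then sorting it into decreasing order by swaps gives $\xi(\nu_1+1,\dots,\nu_r+1,\nu_{r+1},\dots,\nu_n)$. Adding the columns of $\mu$ one at a time thus leads from $\xi(0)$ to $\xi(\mu)$. Let $H$ be the product of the corresponding operators $\omega$ and $1+pU_i$, with the first move on the left. It does not depend on $\lambda$, and the polynomial $F=HP_\lambda$ satisfies
\begin{equation}\label{eqn:sort}
F(\xi(0))=P_\lambda(\xi(\mu)).
\end{equation}

\smallskip
\noindent\emph{Step 2: $SF$ is a multiple of $P_\lambda$.}
Consider the symmetric bilinear form
\[
\langle f,g\rangle=\int fg\,C\Delta,\qquad\text{where}\quad C\Delta=\prod_{i<j}\phi(x_i/x_j)\,\phi(qx_j/x_i).
\]
It satisfies
\begin{equation}\label{eqn:adj}
\langle U_if,g\rangle=\langle f,U_ig\rangle,\qquad
\langle\omega f,\omega g\rangle=\langle f,g\rangle,\qquad
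n!\,\langle f,h\rangle=\int (Sf)\,h\,\Delta\quad\text{for symmetric }h.
\end{equation}
The first identity holds because $\frac{x_{i+1}-tx_i}{x_{i+1}-x_i}\,C\Delta$ is bounded on the torus and invariant under $s_i$. For the second, the product formula shows that $C\Delta$ is invariant under $\omega$, and that it is holomorphic in $x_1$ for $q\le|x_1|\le1$ when the other variables have modulus $1$. By Cauchy's theorem we may then replace $x_1$ by $qx_1$ in $\int\omega(fgC\Delta)$, which gives $\langle f,g\rangle$. The third identity follows by averaging the integrand over $S_n$.

Let $L=\operatorname{span}\{x^{-\alpha}:\alpha\prec\lambda\}$. Negating vectors preserves majorization, so by (\ref{eqn:tri}) the space $L$ is stable under $\omega^{\pm1}$, $U_i$ and $S$. For $g\in L$ we therefore have $n!\,\langle g,P_\lambda\rangle=\int(Sg)P_\lambda\Delta=0$ by (\ref{eqn:def}), so $P_\lambda\in L^\perp$. By (\ref{eqn:adj}), $L^\perp$ is stable under $\omega$ and $U_i$, so $F\in L^\perp$ as well. In particular
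\[
\int SF(x)\,m_\nu(x^{-1})\,\Delta(x)=0\qquad\text{for all }\nu\prec\lambda.
\]
Since $SF$ is a combination of the $m_\nu$ with $\nu\preceq\lambda$, this forces $SF=cP_\lambda$, where $c$ is the coefficient of $x^\lambda$ in $SF$.

Now evaluate at $\xi(0)$. In any word other than $12\cdots n$, some letter $k+1$ precedes $k$, and the corresponding term of $SF$ has the factor $x_{k+1}-tx_k=0$. With $N=C(\xi(0))>0$, equation (\ref{eqn:sort}) gives $NP_\lambda(\xi(\mu))=cP_\lambda(\xi(0))$. Hence\footnote{This also confirms that $P_\lambda(\xi(0))\ne0$. Otherwise $P_\lambda$ would vanish at every $\xi(\mu)$, and these points contain arbitrarily large product grids.}
\begin{equation}\label{eqn:value}
\Omega_\lambda(\xi(\mu);q,t)=c/N.
\end{equation}

\smallskip
\noindent\emph{Step 3: Log-convexity.}
For $f\in\operatorname{span}\{x^\alpha:\alpha\preceq\lambda\}$ and $w\in S_n$, let $c_w(f)$ be the coefficient of $x_1^{\lambda_{w_1}}\cdots x_n^{\lambda_{w_n}}$ in $f$. Summation by parts gives $\sum_j j\beta_j>\sum_j j\lambda_j$ whenever $\beta\preceq\lambda$ and $\beta\ne\lambda$, so
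\[
c_w(f)=\lim_{\varepsilon\to0}\ \varepsilon^{-\sum_j j\lambda_j}\,f(\varepsilon^{w_1},\dots,\varepsilon^{w_n}).
\]
In this limit $C$ tends to $t^{\inv(w)}$, where $\inv(w)$ is the number of inversions of $w$. Evaluating $SF$ at $(\varepsilon,\varepsilon^2,\dots,\varepsilon^n)$ therefore gives $c=\sum_w t^{\inv(w)}c_w(F)$. In the same limit, the rational factor in $U_i$ tends to $\kappa=t$ if $w_i<w_{i+1}$, and to $\kappa=1$ otherwise. Writing $y_j=q^{-\lambda_j}$, we obtain from this and from the definition of $\omega$ the rules
\begin{equation}\label{eqn:rules}
c_w\big((1+pU_i)f\big)=(1-p\kappa)\,c_w(f)+p\kappa\,c_{s_iw}(f),\qquad
c_w(\omega f)=y_{w_1}\,c_{w_2\cdots w_nw_1}(f).
\end{equation}

The starting values are $c_w(P_\lambda)=1$ for all $w$. Treat $y_1,\dots,y_n$ as indeterminates and apply (\ref{eqn:rules}) to these values, once for each factor of $H$ from right to left. At each stage this yields polynomials $b_w(y)$ that do not depend on $\lambda$. Their coefficients are nonnegative because $0<p\kappa<1$. With the final polynomials, (\ref{eqn:value}) becomes
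\begin{equation}\label{eqn:formula}
\Omega_\lambda(\xi(\mu);q,t)=\frac1N\sum_{w\in S_n}t^{\inv(w)}\,b_w(q^{-\lambda_1},\dots,q^{-\lambda_n}).
\end{equation}
This is a positive combination of exponentials in $\lambda$, so it is log-convex.

\smallskip
\noindent\emph{Step 4: Schur-convexity.}
Put $z_j=t^{j-1}y_j$ and $R(z)=N^{-1}\sum_wt^{\inv(w)}b_w(y)$. We show that $R$ is symmetric. Fix $j<n$, and let $K$ be the ring of polynomials symmetric in $z_j$ and $z_{j+1}$. It contains $y_j+ty_{j+1}$, $y_jy_{j+1}$, and $y_k$ for $k\ne j,j+1$. Let
\[
M=K\cdot(1,1)+K\cdot(y_j,y_{j+1}),
\]
and note that $A+tB\in K$ for every $(A,B)\in M$. Let $w'$ be the word $w$ with the letters $j$ and $j+1$ exchanged. We claim that at every stage
\begin{equation}\label{eqn:claim}
(b_w,b_{w'})\in M\qquad\text{whenever $j$ precedes $j+1$ in $w$.}
\end{equation}
This is true at the start. Apply one of the rules (\ref{eqn:rules}) to such a word $w$, and let $v$ be the swapped or rotated word that it involves. There are three cases.
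\begin{enumerate}
\item The letter $j$ still precedes $j+1$ in $v$. Then the rule has the same coefficients for $w$ and $w'$, and they lie in $K$. The new pair is a $K$-linear combination of $(b_w,b_{w'})$ and $(b_v,b_{v'})$.
\item The rule swaps $j$ and $j+1$, so $v=w'$. Then $(A,B)=(b_w,b_{w'})$ becomes
\[
\big(A+pt(B-A),\ B+p(A-B)\big)=(1-p-pt)\,(A,B)+p(A+tB)\,(1,1).
\]
\item The rule is a rotation and $w_1=j$. Then $(A,B)=(b_{v'},b_v)$ lies in $M$, and the new pair is $(y_jB,\,y_{j+1}A)$. This $K$-linear map sends $(1,1)$ to $(y_j,y_{j+1})$, and sends $(y_j,y_{j+1})$ to $y_jy_{j+1}(1,1)$.
\end{enumerate}
In each case the new pair lies in $M$, which proves (\ref{eqn:claim}). For the words in (\ref{eqn:claim}) we have $\inv(w')=\inv(w)+1$, so $NR$ is the sum of the terms $t^{\inv(w)}(b_w+tb_{w'})\in K$. As $j$ was arbitrary, $R$ is symmetric.

The function $G(s)=R(q^{-s_1},\dots,q^{-s_n})$ on $\R^n$ is thus symmetric and convex, and so it is Schur-convex. Write $t=q^\theta$ and $\rho=-\theta\,(0,1,\dots,n-1)$. Then (\ref{eqn:formula}) reads $\Omega_\lambda(\xi(\mu);q,t)=G(\lambda+\rho)$. The entries of $\rho$ decrease, so for partitions $\nu\preceq\lambda$ we have $\nu+\rho\preceq\lambda+\rho$, and hence $G(\nu+\rho)\le G(\lambda+\rho)$.
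\end{proof}

\begin{remark}
For $n=2$ and $\mu=(2,0)$, the path in Step 1 is
\[
(1,t)\to(t,q^{-1})\to(q^{-1},t)\to(t,q^{-2})\to(q^{-2},t),
\]
and its first swap has $p=(1-qt)/(1-qt^2)$. The rules give $b_{12}=y_1\big((1-p)y_2+py_1\big)$ and $b_{21}=y_2\big((1-pt)y_1+pty_2\big)$, so
\[
R(z)=\frac{p}{1+t}\Big(z_1^2+z_2^2+\frac{(1+q)(1-t)}{1-qt}\,z_1z_2\Big)=\Omega_{(2,0)}(z;q,t).
\]
In general, evaluation duality \cite[Chapter VI, (6.6)]{Mac95} identifies $R$ with $\Omega_\mu$, so $G$ is the same extension as in \cite{MS1,MS2}. The proof above does not need this identification. Nor does it need $H$ to be independent of the chosen path, which is why no Hecke algebra relation appears.
\end{remark}

\subsection{Jack polynomials}

For $0<\theta<\infty$, the normalized Jack polynomial $\Omega_\lambda(x;\theta)$ is the coefficientwise limit of $\Omega_\lambda(x;q,q^\theta)$ as $q\to1$. Its limits as $\theta\to0$ and $\theta\to\infty$ define $\Omega_\lambda(x;0)$ and $\Omega_\lambda(x;\infty)$, which are normalized monomial and elementary symmetric polynomials \cite[Chapter VI, \S10]{Mac95}. The following is \cite[Corollary 2.4]{MS1}, and we deduce it by the same lattice approximation.

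\begin{cor}[McSwiggen--Sahi]\label{cor:jack}
Let $\theta\in[0,\infty]$ and $x\in[0,\infty)^n$. Then $\Omega_\lambda(x;\theta)$ is both log-convex and Schur-convex as a function of $\lambda\in\Y_n$.
\end{cor}

\begin{proof}
Both properties pass to pointwise limits on $\Y_n$. For log-convexity, take the upper limit of the extensions, which is finite and log-convex on the convex hull of $\Y_n$. By continuity and symmetry we may therefore assume that $0<\theta<\infty$ and $x_1\ge\dots\ge x_n>0$. Take $t=q^\theta$ and $\mu_j=\lfloor\log x_j/\log(1/q)\rfloor$. As $q\to1$, the points $\xi(\mu)\in\mathcal L_n^{q,t,1}$ tend to $x$, so $\Omega_\lambda(\xi(\mu);q,t)\to\Omega_\lambda(x;\theta)$ for every $\lambda$. The claim now follows from Theorem \ref{thm:mac}.
\end{proof}

\end{document}
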